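# A nonperturbative C-theorem for fractional φ⁴ theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a C-theorem for the two-dimensional $\phi^4$ theory with kinetic operator $(-\nabla^2)^\gamma$, $3/4<\gamma<1$. The proof uses no stress tensor, no perturbation series and no assumption about an infrared fixed point. Throughout the symmetric phase, the second moment of the trace correlator obeys an exact sum rule with value $\gamma^3$, independent of the couplings. The associated C-function decreases strictly from $\gamma^3$ to zero, and $\gamma^3$ also fixes the logarithmic term of the sphere free energy. At the critical point we obtain a strictly decreasing C-function whose infrared value lies in $[0,\gamma^3)$.

## 1 Introduction and summary

Locality enters the C-theorem [1] and its sum rule [2] at the first step, since both are built from a conserved stress tensor. The long-range Ising (LRI) model [3] has no such operator. Its continuum action in two dimensions is
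$$S=\int d^2x\,\Big(\tfrac12\phi(-\nabla^2)^\gamma\phi+\mu\phi^2+\lambda\phi^4\Big).\tag{1.1}$$
By the Caffarelli–Silvestre extension [4], it may be viewed as a surface defect of non-integer codimension in a free theory [5].

Basa, La Nave and Phillips [6] stated a C-theorem for such theories, based on the fractional Virasoro algebra of [7]. Their statement presupposes a nonlocal stress tensor and positivity on each graded piece of the state space. It gives one C-function for each degree and does not evaluate them.

Other approaches also leave (1.1) without a proof. For surface defects, the inequality $b_{UV}\ge b_{IR}$ and its sum rule have been derived assuming that the flow ends at a defect CFT [8,9], and there is an entropic derivation [10]. The sphere Ward identity behind [9] goes back to [11]. It has recently given a gradient formula to all orders of perturbation theory [12], which covers long-range $\phi^4$ theory for $d\ne2$ (see also [13]). The entropic c-theorem has been proved in an algebraic setting, under hypotheses that include the split property and finite mutual information [14]. For the Gaussian flow $\lambda=0$, the change $\gamma^3$ in central charge is known from double-trace deformations [15].

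In this paper we treat the interacting theory at arbitrary coupling. Let $\Theta=2\gamma\mu\,{:}\phi^2{:}+(4\gamma-2)\lambda\,{:}\phi^4{:}$ be the operator that generates the flow. For $3/4<\gamma<1$ and throughout the phase of finite susceptibility, we construct its correlator in the plane and prove
$$3\pi\int d^2x\,|x|^2\,\langle\Theta(x);\Theta(0)\rangle=\gamma^3 .\tag{1.2}$$
The semicolon denotes truncation. Cutting off this integral gives a monotone C-function. We then follow that function to the critical point. To our knowledge this is the first C-theorem for an interacting nonlocal field theory that is proved without hypotheses on the flow.

The Ward identity shows that (1.2) is independent of the couplings, provided that certain second moments stay bounded as the sphere grows. The main work is to prove this boundedness. It rests on a correlation inequality (Lemma 3) that controls ${:}\phi^4{:}$ by $\phi$ and ${:}\phi^3{:}$, the latter being fixed by the nonlocal equation of motion.

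## 2 Fractional φ⁴ theory on the sphere

Fix $3/4<\gamma<1$ and set $\Delta=1-\gamma$. On the sphere $S_R$ of radius $R$, let $r=|x-y|$ be the chordal distance. The area element about a point is $2\pi r\,dr$, and $1-\cos\theta=r^2/2R^2$. For a rotation-invariant kernel $f(r)$, the symbols $\int f$ and $\|f\|_p$ refer to integration over one point. We write $f*g$ for the operator product and $\hat f_\ell$ for the eigenvalue on harmonics of degree $\ell$.

The conformal fractional Laplacian on $S_R$ and its eigenvalues are
$$Pf(x)=\kappa_0f(x)+b_\gamma\,\mathrm{p.v.}\!\int\frac{f(x)-f(y)}{|x-y|^{2+2\gamma}}\,dy,\qquad \kappa_\ell=R^{-2\gamma}\frac{\Gamma(\ell+1+\gamma)}{\Gamma(\ell+1-\gamma)}.\tag{2.1}$$
Its inverse is $D(r)=d_\gamma r^{-2\Delta}$, and the positive constants $b_\gamma,d_\gamma$ do not depend on $R$.

Let $\phi$ be the Gaussian field with covariance $D$, and let $O_k={:}\phi^k{:}$. These Wick powers exist for $k\le4$ because $8\Delta<2$. For couplings $g=(g^2,g^4)=(\mu,\lambda)$ with $\mu,\lambda\ge0$, set
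$$V=\int(\mu O_2+\lambda O_4),\qquad Z=\mathbb E\,e^{-V},\qquad\langle F\rangle=Z^{-1}\mathbb E\,[Fe^{-V}].$$
With $y_k=2-k\Delta$, the running couplings at length $s$ are $g^k(s)=s^{y_k}g^k$. We put $\beta^k=y_kg^k$ and
$$\Theta=\beta^kO_k,\qquad K=\langle\Theta;\Theta\rangle,\qquad G=\langle\phi\phi\rangle,\qquad\chi=\int G .$$
The Ursell functions (cumulants) of $\phi$ are denoted $u_n$.

### 2.1 Probabilistic construction

On the torus, measures of this kind have been constructed by the variational method [16,17]. We need a version on the sphere that also retains ferromagnetic inequalities.

**Lemma 1.**

(a) $e^{-V}$ lies in every $L^p$ with $p<\infty$, locally uniformly in $g$. The same holds if the couplings are multiplied by functions bounded above and below by positive constants.

(b) $G-D$ and the $u_n$ with $n\ge4$ are continuous in the couplings and in the points, including coincident ones. Correlators of the $O_k$ are the usual sums over partitions into Ursell functions, with self-contraction $\delta=(G-D)(x,x)$.

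(c) For $k\ge2$ and $f\ge0$,
$$G\ge0,\qquad\partial_\mu G\le0,\qquad(-1)^{k-1}u_{2k}\ge0,\qquad\partial_\mu|u_4|\le0,\tag{2.2}$$
$$|u_4(x_1,\dots,x_4)|\le24\lambda\int\prod_iG(x_i,z)\,dz,\tag{2.3}$$
$$|u_{2k}(f,\dots,f)|\le c_k\,|u_4(f,f,f,f)|^{k/2}.\tag{2.4}$$

(d) The measure is reflection positive across every great circle. For $x\ne y$ the matrix $\langle O_j(x);O_k(y)\rangle$ is positive semidefinite. For any real linear combination $O$ of the $O_k$, the correlator $\langle O;O\rangle$ is non-increasing in $r$ and log-convex in the angle.

*Proof.* By scaling we may take $R=1$.

*Approximating fields.* Choose nested partitions of the sphere whose level-$j$ cells have equal area $\asymp4^{-j}$ and diameter $\lesssim2^{-j}$. Let $E_j$ average over these cells, with $E_{-1}=0$. Fix $\sigma\in(3/4,\gamma)$, put $\eta=1-\sigma$, and define
$$|v|_\sigma^2=\sum_j4^{j\sigma}\|(E_j-E_{j-1})v\|_2^2,\qquad H_j=\sum_{i\ge j}4^{-i\sigma}E_i .$$
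The kernel of $H_0$ is $\lesssim r^{-2\eta}$, and $|(w,v)|\le(w,H_0w)^{1/2}|v|_\sigma$.

Let $\phi_n$ be the Gaussian step function of level $n$ with weight $e^{-\mathcal E_n/2}$, where
$$\mathcal E_n(v)=\kappa_0\|v\|_2^2+\frac{b_\gamma}2\iint\frac{(v(x)-v(y))^2}{(|x-y|+2^{-n})^{2+2\gamma}} .$$
We include $\phi_\infty=\phi$. Keeping only pairs in the same level-$j$ cell gives $\|v-E_jv\|_2^2\lesssim4^{-j\gamma}\mathcal E_n(v)$. Hence $|v|_\sigma^2\lesssim\mathcal E_n(v)$, uniformly in $n$.

As quadratic forms, therefore, the covariances of $\phi_n$ and $E_j\phi_n$ are $\lesssim H_0$, and that of $(1-E_j)\phi_n$ is $\lesssim H_{j+1}$. Telescoping and the Schur product theorem give, for $k\le4$,
$$\mathbb E\Big|\int h\,\big({:}\phi_n^k{:}-{:}(E_j\phi_n)^k{:}\big)\Big|^2\lesssim\|h\|_\infty^2\iint H_{j+1}H_0^{k-1}.\tag{2.5}$$
Products of kernels here are pointwise. The right side tends to zero as $j\to\infty$, since $8\eta<2$.

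*Stability.* Let $\varphi$ be any of the step fields $E_j\phi_n$, and write $O_k$ for its Wick powers in this step. Its Cameron–Martin norm dominates $|\cdot|_\sigma$. The Boué–Dupuis formula [16] gives, for a polynomial $W$ bounded below and some fixed $c>0$,
$$\log\mathbb E\,e^{-W(\varphi)}\le\mathbb E\sup_v\big[-W(\varphi+v)-c|v|_\sigma^2\big].$$
For $W=O_4(h)$, with $h$ bounded above and below by positive constants,
$$W(\varphi+v)=O_4(h)+4O_3(hv)+6O_2(hv^2)+4O_1(hv^3)+\int hv^4 .$$
The first term has mean zero. The second obeys $|O_3(hv)|\le Y_3|v|_\sigma$, where $Y_3^2=(hO_3,H_0\,hO_3)$ has mean $\lesssim\iint H_0^4$.

For $k=1,2$, fix $2\eta<\tau<a\sigma$ with $a<1$, and let $Y_k=\sup_j2^{-j\tau}\|E_j(hO_k)\|_\infty$. Each level-$j$ cell average has variance $\lesssim4^{jk\eta}$. By hypercontractivity and a union bound, every moment of $Y_k$ is bounded. Moreover,
$$\|(E_j-E_{j-1})v^{4-k}\|_1\lesssim\|v\|_4^{3-k}\|v-E_{j-1}v\|_2\lesssim2^{-ja\sigma}|v|_\sigma^a\|v\|_4^{4-k-a}.$$
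Summing over $j$ gives $|O_k(hv^{4-k})|\lesssim Y_k|v|_\sigma^a\|v\|_4^{4-k-a}$.

Since $a/2+(4-k-a)/4<1$, Young's inequality absorbs all cross terms into $\int hv^4+c|v|_\sigma^2$, at the cost of powers of the $Y_k$. Thus $\mathbb E\,e^{-O_4(h)}$ is bounded uniformly in $j$ and $n$. The case $W=O_2(h)$ has a single cross term, which is treated like $O_3(hv)$. Hölder's inequality, (2.5) and Fatou's lemma now give (a). Small couplings are covered by Jensen's inequality.

*Regularity.* Gaussian integration by parts expresses $\langle{:}\phi(x_1)\cdots\phi(x_n){:}\rangle$ as the mean of the derivative of $e^{-V}/Z$ in the directions $D(x_i,\cdot)$. The $k$-th derivative of $V$ in directions $v_1,\dots,v_k$ is a combination of $O_{4-k}(v_1\cdots v_k)$ and, if $k\le2$, $O_{2-k}(v_1\cdots v_k)$.

Since $D\in L^4$, Young's convolution inequality and hypercontractivity bound its $L^p$ norms by a constant times $\prod\|v_i\|_4$. The map $x\mapsto D(x,\cdot)$ is continuous into $L^4$. These Wick moments are therefore continuous, and (b) follows by Wick's theorem.

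*Inequalities.* With the interaction included, $\phi_n$ for $n<\infty$ is a finite $\phi^4$ ferromagnet. For such systems the statements in (c) are known:

- The first two inequalities in (2.2) are those of Griffiths.
- The third is due to Lebowitz [18] for $k=2$ and to Shlosman [19] in general.
- The fourth is due to Camia, Jiang and Newman [20].
- (2.3) is the first skeleton inequality [21].
- (2.4) follows from Newman's formula $\langle e^{z\phi(f)}\rangle=e^{bz^2}\prod_j(1+z^2/\alpha_j^2)$ with real $\alpha_j$ [22], because $\sum\alpha_j^{-2k}\le(\sum\alpha_j^{-4})^{k/2}$.

The Ising results apply through the Simon–Griffiths approximation [23], in which lowering $\mu$ raises ferromagnetic couplings.

To pass to the limit, note that the Gaussian variance of $\phi_n(f)$ is $\sup_v[2(f,v)-\mathcal E_n(v)]$. For smooth $w$, dominated convergence gives $\mathcal E_n(E_nw)\to(w,Pw)$. The maximizers are bounded in $|\cdot|_\sigma$, hence precompact in $L^2$, so Fatou's lemma gives the opposite bound. The covariances thus converge to $D$. By (2.5) and stability, all smeared interacting correlators converge.

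Finally, $\langle\phi_n(\cdot)\phi_n(f)\rangle$ is bounded in $|\cdot|_\sigma$ by Hölder's inequality. Since $\sigma>1/2$, it converges in $L^4$, so the right side of (2.3) converges as well. This proves (c).

*Reflection positivity.* In stereographic coordinates on a hemisphere, the reflected covariance is $|1-z\bar w|^{-2\Delta}$ up to positive factors depending on $z$ and $w$ separately. This kernel is positive definite, and $V$ splits between the hemispheres. So the measure is reflection positive.

Any two points are mirror images, which gives the matrix positivity. Points on a great circle normal to the mirror give $f(\frac{s+t}2)^2\le f(s)f(t)$ for $f=\langle O;O\rangle$ and angles $s,t\in(0,2\pi)$. Since $f(2\pi-s)=f(s)$, the function $f$ is non-increasing on $(0,\pi]$. ∎

### 2.2 Geometric interpretation

Changing the radius amounts to changing position-dependent couplings in a fixed Gaussian theory. Use stereographic coordinates $\xi$ centred at a point $o$, with metric $\Omega^2d\xi^2$ and $\Omega=(1+|\xi|^2/4R^2)^{-1}$. The *flat fields* $\tilde O_k=\Omega^{k\Delta}O_k$ have a Gaussian law independent of $R$, and
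$$V=\int d^2\xi\sum_kg^k\Omega^{y_k}\tilde O_k .$$
An *observable* will mean a polynomial in flat fields smeared with bounded, compactly supported functions. The next lemma is the Ward identity of [9,11,12] for the measure just constructed.

**Lemma 2.** Let $F$ be an observable and $A=(R\partial_R-2)\log Z$. Then
$$R\partial_R\langle F\rangle=-\frac1{2R^2}\int|y-o|^2\,\langle F;\Theta(y)\rangle\,dy,\tag{2.6}$$
$$\frac{\partial A}{\partial g^j}=2\pi\int r^2\,\langle O_j;O_k\rangle\,\beta^k,\qquad R\partial_RA=2\pi\int r^2K .\tag{2.7}$$

*Proof.* We have $R\partial_R\log\Omega=1-\cos\theta$, and Lemma 1(a) allows differentiation under the expectation. This gives (2.6).

Let $F$ tend to $\tilde O_j(0)$, where $\Omega=1$, and use $\partial_j\log Z=-4\pi R^2\langle O_j\rangle$. This gives the first identity in (2.7). The second follows because $A$ depends only on the products $R^{y_k}g^k$. ∎

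## 3 Trace correlators

It is convenient to Wick order with respect to the interacting propagator:
$$\psi_2=O_2-\delta,\qquad\psi_3=O_3-3\delta\phi,\qquad\psi_4=O_4-6\delta O_2+3\delta^2 .$$
Let $G_k=\langle\psi_k;\psi_k\rangle$. Let $u_{ab}$ be the Ursell function with $a$ points at $x$ and $b$ points at $y$, so that $\langle\psi_3\phi\rangle=u_{31}$.

Integration by parts gives the equations of motion. With $M=2\mu+12\lambda\delta$,
$$(P+M)G+4\lambda u_{31}=\mathbb 1,\qquad(P+M)u_{31}+4\lambda G_3=0 .\tag{3.1}$$
The second has no contact term because $\langle\psi_2\rangle=0$.

**Lemma 3.** Let $m=\kappa_0+M$. Then $m\chi\ge1$, and
$$G_2\le2G^2,\qquad G_4\le32\,G\,G_3+144\,G^4,\qquad\int G_3\le6m\chi\int G^3 .\tag{3.2}$$

*Proof.* In the sum over partitions, the $\psi_k$ have no self-contractions. Hence
$$G_2=2G^2+u_{22},\qquad G_3=6G^3+9Gu_{22}+u_{33},$$
$$G_4=24G^4+72G^2u_{22}+18u_{22}^2+16u_{31}^2+16Gu_{33}+u_{44}.$$
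By (2.2), $u_{22}\le0$ and $u_{44}\le0$. Reflection positivity gives $G_2\ge0$, so $|u_{22}|\le2G^2$. It also gives $u_{31}^2\le GG_3$.

The term $u_{33}$ has the unfavourable sign, and we eliminate it using the expansion of $G_3$. This yields
$$G_4\le32GG_3-72G^4+72G^2|u_{22}|+18u_{22}^2\le32GG_3+144G^4 .$$

Integrating (3.1) over the sphere gives
$$m\chi=1+4\lambda\int|u_{31}|,\qquad4\lambda\int G_3=m\int|u_{31}| .$$
By (2.3), $|u_{31}|\le24\lambda\,G^3*G$, which proves the last bound for $\lambda>0$. For $\lambda=0$ it is an equality. ∎

Up to constants, $O_2=\psi_2$ and $O_4=\psi_4+6\delta\psi_2$. Lemma 1(d) therefore gives
$$|\langle O_j;O_k\rangle|\lesssim(1+\delta^2)\,G\,(G+G^3+G_3),\qquad j,k\in\{2,4\}.\tag{3.3}$$
The overall factor of $G$ is what will control the second moments.

## 4 Clustering

We define the *symmetric phase* by
$$\mathcal S=\{(\mu,\lambda):\ \mu>0,\ \lambda\ge0,\ \sup_{R\ge1}\chi<\infty\}.$$
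It is invariant under the flow. By (2.2) it is also stable under increasing $\mu$.

### 4.1 Bounds uniform in the radius

Set $\|f\|=\int(1+r)|f|+\|f\|_4$ and $X=\|G\|+\|G-D\|_\infty$.

**Lemma 4.** For each $\lambda$, all sufficiently large $\mu$ belong to $\mathcal S$. Given $(\mu,\lambda)\in\mathcal S$, there is $\mu_1\ge\mu$ such that the following hold along the polygonal path
$$(\mu_1,0)\to(\mu_1,\lambda)\to(\mu,\lambda),$$
uniformly in $R\ge1$.

(a) $X$ is bounded.

(b) $\int(r^{1/2}+r^3)\,|\langle O_j;O_k\rangle|$ is bounded for $j,k\in\{2,4\}$.

(c) Each $u_{2k}$ with $k\ge2$ is bounded, and so is $\langle F^2\rangle$ for each observable $F$.

*Proof.* (a) We adapt the continuity argument of [21]. First take $\mu=1/2$ and let $D_1=(P+1)^{-1}$. By (2.1), $D_1$ has a nonnegative kernel, so $D_1\le D$, and $\int D_1\le1$. Hence $\|D_1\|_4$ and the sup norm of $D-D_1=D*D_1$ are bounded.

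The function $w(y)=(1+|x-y|^2)^{1/2}$ has bounded first and second derivatives. Since $2\gamma>1$, (2.1) gives $|Pw|\lesssim1$. Therefore $\int D_1w=1-\int D_1Pw\lesssim1$, and $\|D_1\|$ is bounded.

Equation (3.1) reads
$$G=D_1-D_1*(12\lambda\delta G+4\lambda u_{31}),\qquad|u_{31}|\le24\lambda\,G^3*G .$$
Monotonicity of $G$ gives $G\le\chi/\pi r^2$, so $\int(1+r)G^3\lesssim X^3$. The weighted $L^1$ norm is submultiplicative, and $\|D_1*f\|_\infty\le\|D_1\|_2\|f\|_2$. Young's inequality then gives
$$X\le B\,(1+\lambda X^2+\lambda^2X^4),$$
with $B$ independent of $R\ge1$. At fixed $R$, $X$ is continuous in $\lambda$ and is at most $B$ at $\lambda=0$. Hence $X\le2B$ for $\lambda\le\lambda_0$, with $\lambda_0>0$ independent of $R$.

Rescaling lengths by $s=(2\mu_1)^{1/y_2}$ maps $(R,\mu_1,\lambda)$ to $(sR,1/2,s^{-y_4}\lambda)$. For large $\mu_1$ this proves the first assertion and covers the first segment.

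On the second segment, $\chi$ is at most its value at the endpoint. From (2.2),
$$0\le-\partial_\mu G\le2\,G*G .\tag{4.1}$$
Thus $-\partial_\mu\|G\|\le4\chi\|G\|$ and $\|\partial_\mu G\|_\infty\le2\|G\|_2^2$. Gronwall's inequality completes the proof of (a).

(b) By (a) and monotonicity, $G\lesssim\min(r^{-1/2},r^{-3})$. By (a) and Lemma 3, $\int(G+G^3+G_3)$ is bounded. Now apply (3.3).

(c) By (2.3), $|u_4|\le24\lambda\|G\|_4^4$. Let $f$ approach a sum of unit point masses at $x_1,\dots,x_{2k}$. All terms of $u_{2k}(f,\dots,f)$ have the same sign, so (2.4) bounds $u_{2k}(x_1,\dots,x_{2k})$.

A moment of smeared fields is then a finite sum of integrals over a bounded region. Each integrand consists of bounded factors and $G$-lines, with at most four lines at each vertex. The generalized Hölder inequality bounds the integral by a power of $\|G\|_4$. ∎

### 4.2 The flat limit

**Lemma 5.** For $g\in\mathcal S$, the expectation of every observable converges as $R\to\infty$. The correlator $K$ converges to a non-increasing, log-convex function of $r$, and $\int r^2K$ converges to the corresponding integral over the plane.

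*Proof.* Suppose $F$ is supported in $|\xi|\le\rho$, and split (2.6) at $|y-o|=4\rho$. By Lemma 4(c), the inner part is $O(R^{-2})$.

For $y$ in the outer part, the great circle bisecting $o$ and $y$ separates $y$ from the support of $F$. Reflection positivity gives
$$|\langle F;\Theta(y)\rangle|^2\le\langle F^2\rangle\,K(|y-o|).$$
By Lemma 4(b), the outer part is at most a constant times
$$R^{-2}\int r^2K^{1/2}\le R^{-2}\Big(\int r^3K\Big)^{1/2}\Big(\int r\Big)^{1/2}\lesssim R^{-1/2}.$$
This is integrable in $\log R$, so $\langle F\rangle$ converges.

The functions $K$ are monotone, and they are uniformly bounded away from $r=0$. Every subsequential limit is log-convex, hence continuous, and is determined by the smeared correlators. So $K$ converges pointwise. Lemma 4(b) makes the contributions of small and large $r$ to $\int r^2K$ uniformly small. ∎

## 5 Consequences for nonlocal field theories

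### 5.1 The massive fractional boson

For $\lambda=0$ we have $M=2\mu$, $\hat G_\ell=(\kappa_\ell+M)^{-1}$ and $K=2\gamma^2M^2G^2$. The Legendre recursion turns (2.7) into
$$R\partial_RA=2\gamma^2M^2\sum_{\ell\ge0}(\ell+1)\,(\hat G_\ell-\hat G_{\ell+1})^2 .$$
From (2.1), $\kappa_{\ell+1}-\kappa_\ell=2\gamma\kappa_\ell/(\ell+1-\gamma)$. The $\ell$-th summand is therefore
$$2\gamma\Big(1+O\big(\tfrac1{\ell+1}\big)\Big)\int_{\kappa_\ell}^{\kappa_{\ell+1}}\frac{s\,ds}{(s+M)^4}.$$
On this interval $\ell+1\asymp Rs^{1/2\gamma}$, so the errors sum to $O(1/R)$. The integral over $(0,\infty)$ equals $1/6M^2$. Hence
$$R\partial_RA=\tfrac23\gamma^3+O(1/R),\qquad A=\tfrac23\gamma^3\log R+O(1),\tag{5.1}$$
in agreement with [15].

### 5.2 The sum rule and the C-theorem

For $g\in\mathcal S$, use the flat limit of $K$ to define
$$C(r;g)=3\pi\int_{|x|>r}d^2x\,|x|^2K(|x|).$$
By scaling, $C(r;g)=c(g(r))$, where $c(g)=C(1;g)$ is a function of the running couplings alone.

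**Theorem.** Let $3/4<\gamma<1$ and $g\in\mathcal S$.

1. The sum rule $C(0;g)=\gamma^3$ holds, and $C(r;g)=O(1/r)$ as $r\to\infty$.
2. The function $c$ decreases strictly along the flow:
$$\frac{d\,c(g(r))}{d\log r}=-6\pi^2r^4K(r)<0 .$$
3. It is stationary at the Gaussian fixed point, in the sense that $\gamma^3-c(g(r))=O(r^{2y_4})$ as $r\to0$. This is quadratic in the running quartic coupling.
4. For some $p(g)$, as $R\to\infty$,
$$\log Z=p(g)R^2-\frac{\gamma^3}3\log R+O(1).$$

*Proof.* By (2.7) and Lemma 4(b), the derivatives $\partial_jA$ are bounded along the path of Lemma 4, uniformly in $R$. So $A(R,g)$ differs from its Gaussian value at $(\mu_1,0)$ by a bounded amount. By (5.1),
$$A(R,g)=\tfrac23\gamma^3\log R+O(1).\tag{5.2}$$
By (2.7) and Lemma 5, $R\partial_RA$ converges to $\frac23C(0;g)$. Comparison with (5.2) forces $C(0;g)=\gamma^3$. The decay at large $r$ follows from the bound on $\int r^3K$. This proves 1.

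A non-increasing, log-convex function on $(0,\infty)$ that vanishes somewhere vanishes identically. The sum rule excludes this for $K$, which proves 2.

By Lemma 4(a) and (c), $K\lesssim(1+G)^4\lesssim r^{-8\Delta}$ for $r\le1$. Since $4-8\Delta=2y_4$, this proves 3.

Finally, integrating $R\partial_R(R^{-2}\log Z)=R^{-2}A$ from $R$ to infinity and using (5.2) gives 4. ∎

The cancellation can be seen at first order in $\lambda$. There the correction to (1.2) is proportional to $\Delta\delta+2\gamma\mu\int G^2$, evaluated in the free planar theory. This vanishes because $\delta\propto\mu^{\Delta/\gamma}$ and $\partial_\mu\delta=-2\int G^2$.

### 5.3 The critical point and the LRI model

Fix $\lambda>0$ and let $\mu_c=\inf\{\mu:(\mu,\lambda)\in\mathcal S\}$. By Lemma 4, $\mu_c$ is finite.

**Corollary.** As $\mu\downarrow\mu_c$, the susceptibility $\sup_{R\ge1}\chi$ diverges. Every sequence $\mu\downarrow\mu_c$ has a subsequence along which the planar correlators $K$ converge pointwise to some $K_*>0$. Along this subsequence $C$ converges to
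$$C_*(r)=\gamma^3-3\pi\int_{|x|<r}d^2x\,|x|^2K_*(|x|).$$
This function decreases strictly from $\gamma^3$ to a limit $c_*$ with
$$0\le c_*<\gamma^3 .$$

*Proof.* *An infrared bound.* We first derive an analogue on the sphere of the bound of [24]. From (3.1),
$$\kappa_\ell+M-\frac1{\hat G_\ell}=16\lambda^2\min_{t\in\mathbb R}\big(\hat G_3-2t\,\hat u_{31}+t^2\hat G\big)_\ell .$$
For each $t$, the kernel on the right is the correlator of $\psi_3-t\phi$ with itself. It is pointwise nonnegative, so its largest eigenvalue occurs at $\ell=0$. Consequently
$$1/\hat G_\ell\ge\kappa_\ell-\kappa_0+1/\chi .$$
If $\chi$ is bounded and $R$ is large, then $\kappa_0\chi\le1$, so $D-G$ is a positive semidefinite operator. Together with $m>0$, this gives
$$\delta\le0,\qquad\|G-D\|_\infty=|\delta|\le\frac{2\mu+\kappa_0}{12\lambda}.\tag{5.3}$$

Suppose the susceptibility stayed bounded as $\mu\downarrow\mu_c$. By continuity at fixed $R$, it would be bounded at $\mu_c$. If $\mu_c>0$, (4.1) gives $\partial_\mu\chi^{-1}\le2$, which extends the bound below $\mu_c$, a contradiction. If $\mu_c=0$, (5.3) gives $G\to D$ as $R\to\infty$. This is also a contradiction, since $D$ is not integrable on the plane.

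*Short distances.* Fix $\mu_1>\mu_c$. From now on $\mu\in(\mu_c,\mu_1]$, $R$ is large depending on $\mu$, and constants are uniform in $\mu$. By the Theorem, $\int r^2K\lesssim1$. Set $U=|u_{40}|$, so that $\langle O_4\rangle=3\delta^2-U$.

Scaling gives $R\partial_R\langle O_k\rangle=-k\Delta\langle O_k\rangle-\int\langle O_k;\Theta\rangle$. Comparing with (2.6) and contracting with $\beta^k$ gives
$$\int K\cos\theta=2\Delta y_2\mu|\delta|+4\Delta y_4\lambda\,(U-3\delta^2).$$
By (5.3), the terms containing $\delta$ sum to at least $24\Delta^2\lambda\delta^2-2\Delta\gamma\kappa_0|\delta|$. Therefore
$$\int K\ge4\Delta y_4\lambda\,U-O(\kappa_0).\tag{5.4}$$

Apply (2.4) with $k=3$ to unit masses at $x$ and $y$. Using $|u_{22}|\le2G^2$ and $u_{31}^2\le GG_3$, we find
$$G_3\le6G^3+u_{33}\lesssim G^3+U^{3/2}+(GG_3)^{3/4}.$$
Young's inequality gives $G_3\lesssim G^3+U^{3/2}$. With (3.3) and (5.3), we obtain $K\lesssim r^{-8\Delta}+U^{3/2}r^{-2\Delta}$ for $r\le1$.

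Splitting the integral in (5.4) at $r=\epsilon\le1$ now yields
$$U\lesssim1+U^{3/2}\epsilon^{3/2}+\epsilon^{-2}.$$
If $U\ge1$, the choice $\epsilon=U^{-2/5}$ gives $U\lesssim U^{9/10}$. So $U$ is bounded, and
$$K\lesssim r^{-8\Delta}\qquad(r\le1).\tag{5.5}$$
This bound passes to the plane. Helly's theorem and dominated convergence give the subsequence and the formula for $C_*$. Since $C\ge0$, we have $c_*\ge0$.

*Strictness.* By (2.2), $U$ is at least its value at $\mu_1$. Differentiating the equation of motion three times with respect to a source gives, at $\mu_1$,
$$U=4\lambda\int D_{2\mu_1}\,(G_3+3\delta u_{31})\ \ge\ 4\lambda\int D_{2\mu_1}G_3,\qquad D_{2\mu_1}=(P+2\mu_1)^{-1}.$$
Here we used $\delta\le0$ and $u_{31}\le0$. Both factors in the last integral are nonnegative. By Lemma 4 and its proof, $D_{2\mu_1}=D+O(1)$ and $G_3=6D^3+O(D^2)$ near $r=0$, uniformly in $R$. So $U$ is bounded below by a positive constant.

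By (5.4), $\int K\ge c_1>0$. By (5.5) and $\int r^2K\lesssim1$, a fixed annulus $\epsilon<r<L$ carries at least $c_1/2$ of this integral. The same is then true of $K_*$. Log-convexity gives $K_*>0$ everywhere, so $C_*$ decreases strictly and $c_*<\gamma^3$. ∎

The number $c_*$ is the part of the sum rule that recedes to infinite distance as criticality is approached. It is thus the natural central charge of the critical theory. For $3/4<\gamma<7/8$ that theory is expected to be the LRI fixed point [3,5].

## 6 Final Remarks

For the action (1.1), a single scalar function suffices to order the flow, and neither a stress tensor nor a grading of states is needed. It assigns $\gamma^3$ to the fractional boson. In [6] that theory is related by a field redefinition to the ordinary boson with $c=1$. The redefinition does not preserve the local operators that drive the flow, and the sum rule distinguishes the two theories.

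The condition $\gamma>3/4$ is what makes ${:}\phi^4{:}$ a random distribution in the Gaussian theory. The range $1/2<\gamma\le3/4$ requires further renormalization and is not covered here. At the critical point we have not proved that $c_*$ is strictly positive or independent of the subsequence, and we make no claim about conformal invariance. Evaluating $c_*$ across the crossover expected at $\gamma=7/8$ is a natural next problem.
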